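\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Multiple transitions of the XXZ model with long-range interactions on periodic multi-leg chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ isotropic XY chains $(s=1/2)$ with arbitrary periodic couplings, in a transverse field $h$, coupled by a uniform long-range interaction $I>0$ among the $z$ components. Let $E$ be the number of band edges of the free chains. We prove that at every temperature there are at most $E$ first-order transitions and at most $E+1$ coexisting phases. Uniform legs attain both bounds. At $T=0$ the phase diagram in the $(h,I)$ plane is a tree with one leaf for each edge, and we give a formula for its branch points. Conversely, every plane tree with $2n$ leaves, with prescribed couplings at its branch points, occurs for $n$ uniform legs in suitable local fields. At weak coupling each edge has its own critical point, at a temperature proportional to $I^2$. For the double chain the first-order surfaces, previously known only numerically, are obtained in elementary parametric form. The diagram changes type at a quintuple point, at $J_2/J_1\approx1.57$, beyond which it has a quadruple line.
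\end{abstract}

The XXZ model with a uniform long-range interaction along $z$ was solved on the double chain by de Lima and Gon\c{c}alves \cite{double}, following work on the single chain \cite{single}. Motivated by the multiple transitions of ZrZn$_2$ \cite{uhlarz}, they showed that a second leg produces several quantum transitions. For $I>0$ they located the first-order surfaces numerically and reported a triple line. They later treated the periodic single chain, and computed the diagrams for cells of two to five sites \cite{periodic}. A quadruple point was found numerically in a model with multiple-spin interactions \cite{ribeiro}. The analysis in \cite{double,periodic,ribeiro} is restricted to $T=0$.

The general mechanism is known. A divergent susceptibility forces a first-order transition \cite{larkin}, the free energy is a convex envelope \cite{perk}, and triple points are confluences of shocks \cite{moro}. H\"ormann \cite{hormann} has recently developed this picture for cavity-coupled magnets at $T=0$, and noted that a single-humped susceptibility limits the number of stationary states. To our knowledge these works leave open how many transitions the chains can have, which diagrams are possible, and what survives at $T>0$.

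We answer these questions for any number of legs and any periods. Theorem 1 bounds the transitions at all temperatures, Theorem 2 gives the ground-state diagram, and Theorem 3 gives the thermal critical points at weak coupling. Theorem 4 shows that every tree allowed by Theorem 2 occurs, and Theorem 5 solves the double chain. The Hamiltonian is
\begin{equation}
\begin{split}
H&=H_0-\frac IN(S^z)^2-hS^z,\qquad S^z=\sum_{m=1}^n\sum_{j=1}^N S^z_{m,j},\\
H_0&=\sum_{m,j}\Big[-J_{m,j}\big(S^x_{m,j}S^x_{m,j+1}+S^y_{m,j}S^y_{m,j+1}\big)+v_{m,j}S^z_{m,j}\Big],
\end{split}
\end{equation}
where $J_{m,j}>0$ and the real local fields $v_{m,j}$ are periodic in $j$. It contains the model of \cite{double}, and that of \cite{periodic} with equal magnetic moments. We take $I>0$ and $k_B=1$, and write $g=2nI$.

Opening the chains changes $H$ by a bounded operator. The Jordan--Wigner transformation then maps leg $m$ to free fermions, whose one-particle Jacobi matrix has diagonal entries $v_{m,j}$ and off-diagonal entries $-J_{m,j}/2$. Let $\rho$ be the normalized density of states, averaged over the legs. In a field $x$, the free energy per spin of $H_0$ is $-p(x)$, where
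\begin{equation}
p(x)=\int\rho(\varepsilon)\,T\ln\Big(2\cosh\frac{x-\varepsilon}{2T}\Big)d\varepsilon .
\end{equation}
At $T=0$ this means $p(x)=\frac12\int\rho(\varepsilon)|x-\varepsilon|\,d\varepsilon$. The function $p$ is $C^1$ with $|p'|\le\frac12$. Its second derivative is
\[
\chi_T=\rho*\kappa_T,\qquad \kappa_T(u)=\frac1{4T\cosh^2(u/2T)},\qquad \chi_0=\rho .
\]
Since $S^z$ commutes with $H_0$, the Gaussian transformation gives
\[
Z=\Big(\frac{nN}{2\pi gT}\Big)^{1/2}\int dx\;e^{-nN(x-h)^2/2gT}\,\mathrm{Tr}\,e^{-(H_0-xS^z)/T}.
\]
The finite-size approximants to $p$ are uniformly Lipschitz, so Laplace's method applies. The free energy per spin is therefore, as in \cite{double,periodic},
\begin{equation}\label{f}
f=\frac{h^2}{2g}+\min_x\Big[W(x)-\frac{hx}{g}\Big],\qquad W(x)=\frac{x^2}{2g}-p(x).
\end{equation}
This also holds at $T=0$, because $f$ and $p$ are within $T\ln2$ of their ground-state values. A minimizer satisfies the equation of state
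\begin{equation}\label{eos}
M^z=p'(x),\qquad h=x-gM^z .
\end{equation}
We denote by $\nu(h)$ the number of minimizers, that is, of coexisting phases. The magnetization jumps at $h$ exactly when $\nu(h)\ge2$.

The spectrum of each leg is a finite union of disjoint closed intervals. Their end points, collected over all legs, are the \emph{edges} $e_1<\dots<e_E$. A leg of period $P$ contributes at most $2P$ edges. The components of the real line with the edges removed are the \emph{cells}.

We need two properties of $\rho$. The first is known from the convexity of equilibrium measures \cite{benko}; we include a short proof by the standard quasimomentum representation (see \cite{korotyaev}).

\begin{lemma}
On each cell, $\rho$ is either zero or analytic and strictly convex. Near an edge $e$,
\[
\rho(e+u)=A_e^\pm|u|^{-1/2}+O(1)\quad\text{for }\pm u>0,
\]
with $A_e^\pm\ge0$ and $A_e^++A_e^->0$.
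\end{lemma}

\begin{proof}
It suffices to treat one leg, of period $P$. We use the following facts of Floquet theory \cite{teschl}. There is a real polynomial $D$ such that the spectrum is $\{|D|\le2\}$, and there $\rho=|D'|/(\pi P\sqrt{4-D^2})$. The edges are simple zeros of $4-D^2$, which gives the stated expansion. The Lyapunov exponent $\gamma(z)=\int\ln|z-\varepsilon|\rho(\varepsilon)d\varepsilon-c$, with $c$ a constant, is continuous and nonnegative on $\mathbb C$, and vanishes exactly on the spectrum.

The function $\theta(z)=i\int\ln(z-\varepsilon)\rho(\varepsilon)d\varepsilon-ic$ is analytic in the upper half-plane. It has imaginary part $\gamma$ and grows logarithmically. Its Herglotz representation gives $\theta'(z)=\pi^{-1}\int\gamma(t)(t-z)^{-2}dt$. Inside the spectrum $\theta(x+i0)=-\pi\int_x^\infty\rho$, so
\[
\rho(x)=\frac1{\pi^2}\int\frac{\gamma(t)}{(t-x)^2}\,dt .
\]
The integral runs over the complement of the spectrum. It is therefore analytic and strictly convex in $x$.
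\end{proof}

Cutting each bounded cell where $\rho$ turns from nonincreasing to nondecreasing, we write $\rho$ as a sum of $E$ unimodal functions on disjoint intervals. The second property is that heating cannot raise the number of peaks above $E$. This is a form of Schoenberg's variation-diminishing property of $\kappa_T$ \cite{schoenberg}, adapted to singular densities and multiple zeros.

\begin{lemma}
Let $\phi\ge0$ be nonzero, locally integrable and vanishing at infinity. Suppose it is a sum of $\ell$ unimodal functions on disjoint intervals. For $T>0$, the derivative of $\phi*\kappa_T$ has at most $2\ell-1$ real zeros, counted with multiplicity. In particular, $\chi_T$ has at most $E$ local maxima.
\end{lemma}

\begin{proof}
We use the Descartes--Laguerre rule \cite{polya}. It states that the Laplace transform of a nonzero function on $(0,\infty)$ has, inside its interval of convergence, no more zeros with multiplicity than the function has sign changes.

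Put $z=e^{x/T}$ and $w=e^{\varepsilon/T}$, and regard $\phi$ as a function of $w$. The convolution becomes $\Phi(z)=\int_0^\infty\phi\,z(z+w)^{-2}dw$. By Fubini's theorem,
\[
\Phi'(z)=\int_0^\infty te^{-tz}L(t)\,dt,\qquad L(t)=\int_0^\infty\phi(w)(tw-1)e^{-tw}dw .
\]
If $\phi$ is smooth with compact support, then $L(t)=\int w\phi'(w)e^{-tw}dw$. Since $\phi'$ has at most $2\ell-1$ sign changes, so does $L$.

In general, approximate each unimodal piece in $L^1(dw/(1+w)^2)$ by smooth unimodal functions with compact support inside the same interval. The corresponding functions $L$ converge pointwise, so the bound on sign changes passes to the limit. Also $L\not\equiv0$, because $\Phi$ is not constant. A second application of the rule proves the lemma.
\end{proof}

We now turn to the global stability condition. Call $x$ an \emph{equilibrium point} if it is a minimizer in (\ref{f}) for some $h$, that is, if the tangent at $x$ lies below $W$. Define
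\begin{equation}\label{R}
\begin{split}
Q(x,y)&=2\,\frac{p(y)-p(x)-p'(x)(y-x)}{(y-x)^2}=2\int_0^1(1-s)\chi_T\big(x+s(y-x)\big)ds,\\
R(x)&=\sup_{y\neq x} Q(x,y).
\end{split}
\end{equation}
At $y$, the graph of $W$ exceeds its tangent at $x$ by $\frac12(y-x)^2(g^{-1}-Q)$. Hence $x$ is an equilibrium point if and only if $gR(x)\le1$.

The function $R$ is positive, lower semicontinuous and independent of $g$. Since $0\le Q\le2/|y-x|$, it is finite and continuous, with $R\ge\chi_T$, everywhere for $T>0$ and on the cells for $T=0$. At $T=0$, averaging $Q(x,x+t)$ and $Q(x,x-t)$ gives
\begin{equation}\label{low}
R(x)\ge\frac{p(x+t)+p(x-t)-2p(x)}{t^2}\ge\frac1{2t}\int_{x-t/2}^{x+t/2}\rho .
\end{equation}
By Lemma 1, $R$ is then infinite at each edge and tends to infinity there.

We call the components of the open set $\{gR>1\}$ \emph{jump intervals}. Since $W$ is $C^1$ and superlinear, each is a bounded interval $(x_-,x_+)$ on which the convex envelope of $W$ is the common tangent at $x_\pm$. By (\ref{eos}), its length is $g(M^z_+-M^z_-)\le g$.

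\begin{theorem}[All temperatures]
For every $T\ge0$ and $I>0$,
\begin{equation}\label{bound}
\sum_h\big(\nu(h)-1\big)\le E .
\end{equation}
At fixed $T$, the first-order transitions lie on at most $E$ continuous curves $h(g)$, each extending to $g=\infty$. Two curves that meet coincide at all larger $g$, and all of them eventually meet. At fixed $I$ there is a temperature $T_*\in(0,g/4]$ such that first-order transitions exist exactly for $T<T_*$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of local maxima of $\chi_T$ if $T>0$, and the set of edges if $T=0$. It has at most $E$ points. We claim that every jump interval contains one of them.

At the ends of a jump interval $g\chi_T\le gR\le1$. The derivative $W'$ has the same value at both ends and is not constant, so $g\chi_T>1$ somewhere inside. For $T>0$ the interval therefore contains a local maximum with $g\chi_T>1$. For $T=0$ it cannot lie within one cell, where $\rho$ is convex. This proves the claim.

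The minimizers at a field $h$ form a compact set. It contains no interval, because $\chi_T$ is not a positive constant on any interval. Its gaps are exactly the jump intervals whose tangent has slope $h/g$. So there are $\nu(h)-1$ of these, and (\ref{bound}) follows.

For $\xi\in\Lambda$ and $gR(\xi)>1$, let $h_\xi(g)$ be the slope at $\xi$ of the convex envelope of $x^2/2-gp(x)$. These curves make up the first-order set. The envelope is differentiable in $x$ and continuous in $g$, so $h_\xi$ is continuous. If $h_\xi(g)=h_{\xi'}(g)$, the segment $[\xi,\xi']$ is covered by jump intervals and their ends, so $gR\ge1$ on it. For all larger $g$ it lies in a single jump interval. As $R$ has a positive lower bound on compact sets, this eventually happens for every pair.

Finally, a transition exists if and only if $W$ is not convex, that is, $g\max\chi_T>1$. We use the known self-decomposability of the logistic law. The Fourier transform of $\kappa_T$ is $\pi Tq/\sinh\pi Tq=\prod_{l\ge1}(1+T^2q^2/l^2)^{-1}$. For $T'>T$ and $\tau=(T/T')^2$,
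\[
\frac{\hat\kappa_{T'}(q)}{\hat\kappa_T(q)}=\prod_{l\ge1}\Big(\tau+\frac{1-\tau}{1+T'^2q^2/l^2}\Big).
\]
This is the characteristic function of a probability measure, which has no atoms because the ratio vanishes at infinity. Thus $\chi_{T'}$ is an average of translates of $\chi_T$. The maximum of $\chi_T$ is attained at finitely many points, so $\max\chi_T$ decreases strictly with $T$. It is continuous in $T$, diverges as $T\to0$, and is at most $1/4T$.
\end{proof}

At $T=0$ each cell represents a phase, with a fixed number of Fermi points on each leg. It is a magnetization plateau if $\rho$ vanishes on it. The two unbounded cells are the saturated phases. To each of the $E-1$ bounded cells $C$ we assign the \emph{threshold}
\begin{equation}\label{thr}
g_C=\Big(\min_{x\in C}R(x)\Big)^{-1}\in(0,\infty).
\end{equation}

\begin{theorem}[Ground state]
At $T=0$ the phase $C$ occupies an interval of fields of positive length if $g<g_C$. It occurs at a single field, together with at least two other phases, if $g=g_C$. It is absent if $g>g_C$. There are exactly $1+\#\{C:g<g_C\}$ transitions. All are of first order, and $M^z(h)$ is analytic between them.
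\end{theorem}

\begin{proof}
Edges are never equilibrium points, and every jump interval contains an edge. So the equilibrium points in a cell form an interval, possibly empty. In an unbounded cell this interval is unbounded, by taking $|h|$ large. In a bounded cell it is empty for $g>g_C$ and, by continuity of $R$, has positive length for $g<g_C$.

At an equilibrium point we have the strict inequality $g\rho(x)<1$. Indeed, if $g\rho(x)=1$, strict convexity gives $g\rho>1$ on one side of $x$, and there $W$ falls below its tangent.

Let $g=g_C$, and let $x\in C$ be an equilibrium point. Then $R(x)=1/g>\rho(x)$, so the supremum in (\ref{R}) is attained at some $y\ne x$. The tangent at $x$ touches $W$ again, so $x$ is an end of a jump interval. There are finitely many such ends, so the equilibrium interval in $C$ is a single point. The jump intervals on its two sides share their tangent, which gives at least three phases.

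On each equilibrium interval $dh/dx=1-g\rho>0$, so $M^z(h)$ is analytic there. The images of the intervals of positive length cover the $h$ axis in order, and $M^z$ jumps from each to the next.
\end{proof}

The diagram is thus a tree. One line starts at $I=0$ from each point $h=e$, and the two lines bounding the phase $C$ meet at $g_C$. This proves, for every period, the first-order character and the merging of lines found numerically in \cite{periodic}.

For the classical transitions, put $\phi_e(u)=A_e^\pm|u|^{-1/2}$ for $\pm u>0$, and define $F_e=\phi_e*\kappa_1$ and $K_e=\max F_e$.

\begin{theorem}[Weak coupling]
For all sufficiently small $g$, each edge $e$ has a critical temperature
\[
T_e=(K_eg)^2\,\big(1+O(g)\big).
\]
The isotherm at temperature $T$ has one jump, at $h=e+O(g)$, for each edge with $T<T_e$, and no other jump. At $T=T_e$ that jump ends in a critical point where $h-h_c\propto(M^z-M^z_c)^3$ to leading order.
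\end{theorem}

\begin{proof}
By Lemma 2 with $\ell=1$, $F_e$ has a unique maximum $s_e$, and it is nondegenerate. The difference $\rho(e+u)-\phi_e(u)$ is bounded near $u=0$, and is the sum of a bounded and an integrable function. Since $\kappa_1$ and its derivatives decay exponentially, for bounded $s$ we obtain
\begin{align*}
T^{1/2}\chi_T(e+Ts)&=F_e(s)+O(T^{1/2}),\\
T^{3/2}(\partial_T\chi_T)(e+Ts)&=-\tfrac12F_e(s)-sF_e'(s)+O(T^{1/2}).
\end{align*}
The first estimate also holds after one or two derivatives in $s$.

Hence, for $T$ up to some $T_0$, $\chi_T$ has a nondegenerate maximum at $x_e=e+T(s_e+o(1))$. Its height $X_e(T)=K_eT^{-1/2}+O(1)$ is strictly decreasing in $T$. These are $E$ maxima, so by Lemma 2 there are no others. We choose $T_0$ so small that they stay a fixed distance apart.

Take $g$ smaller than this distance and than $4T_0$. There is then no transition for $T\ge T_0$. For $T<T_0$, a jump interval has length at most $g$ and so contains exactly one $x_e$. By the proof of Theorem 1, that point has $gX_e>1$. Conversely, if $gX_e>1$ then $x_e$ lies in a jump interval. The equation $gX_e(T_e)=1$ now gives $T_e$.

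At $T_e$ all points near $x_e$ are equilibrium points. Expanding (\ref{eos}), with $g\chi_T=1$, $\chi_T'=0$ and $\chi_T''<0$ at $x_e$, gives the cubic law.
\end{proof}

From now on the legs are uniform, with $0<J_1<\dots<J_n$, and $v=0$ unless stated otherwise. The edges are $\pm J_m$, so $E=2n$. The coefficient at each edge is $A=1/(\pi n\sqrt{2J_m})$, and Theorem 3 gives, for both edges of leg $m$,
\[
T_{e}\simeq\frac{2c_0^2I^2}{\pi J_m},\qquad c_0=\max_s\big[-\mathrm{Li}_{-1/2}(-e^s)\big].
\]
At $T=0$ we have $p=n^{-1}\sum_mp_{J_m}$. Here $p_J(x)=|x|/2$ for $|x|\ge J$, while for $|x|<J$
\begin{equation}\label{pJ}
p_J(x)=\frac1\pi\Big(\sqrt{J^2-x^2}+x\arcsin\frac xJ\Big),\qquad
\partial_Jp_J(x)=\frac1\pi\sqrt{1-\frac{x^2}{J^2}} .
\end{equation}
Phase $0$ is the cell $(-J_1,J_1)$. Phase $\pm k$ is the cell $\pm(J_k,J_{k+1})$, where $k$ legs are saturated, with $J_{n+1}=\infty$. We denote the thresholds by $g_0,\dots,g_{n-1}$.

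\begin{theorem}[All diagrams occur]\leavevmode
\begin{itemize}
\item[(a)] Any positive numbers $\hat g_0,\dots,\hat g_{n-1}$ are the thresholds of some couplings $J_1<\dots<J_n$. If a constant field $v_m$ is allowed on each leg, all $2n-1$ thresholds can be prescribed independently.
\item[(b)] For $v=0$ and given $I$, exactly one choice of couplings makes $2n+1$ phases coexist at $T=0$. They coexist at $h=0$. As $n\to\infty$, uniformly in $k$,
\[
J_k=I\sqrt{k(2n-k)}+o(nI).
\]
\item[(c)] For every $T>0$ there are couplings for which $2n+1$ phases coexist.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Normalize $J_n=1$, and let $d_0=J_1$ and $d_k=J_{k+1}-J_k$. We let $d$ range over the closed simplex, with $p_J(x)=|x|/2$ for $J=0$, and set $g_k=0$ when $d_k=0$.

We first show that $g_k$ is continuous. Since $\arccos(1-u)\ge\sqrt{2u}$, a leg with $J\le1$ has spectral weight at least $\sqrt\eta/\pi$ within distance $\eta\le1$ of each of its edges. If $x$ is at distance $\eta$ from an edge, (\ref{low}) with $t=4\eta$ gives
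\[
R(x)\ge\frac1{8\pi n\sqrt\eta}.
\]
Thus $g_k\le8\pi n\sqrt{d_k}$, which proves continuity where $d_k=0$. Where $d_k>0$, the same bound keeps the minimum in (\ref{thr}) away from the ends of the cell. In the interior of the cell $R$ is jointly continuous in $(x,d)$, because $Q$ is and $Q\le2/|y-x|$. So $g_k$ is continuous there too, and positive.

Let $B_k$ be the closed set on which $g_k/\hat g_k=\max_l g_l/\hat g_l$. Every $d$ belongs to some $B_k$ with $d_k>0$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm} states that closed sets with this covering property have a common point. At that point $(g_k)$ is a positive multiple of $(\hat g_k)$, and all $d_k$ are positive. Rescaling the couplings makes the multiple equal to one.

With local fields, take edges $0=e_1\le\dots\le e_{2n}=1$, and give leg $m$ the band $[v_m-J_m,v_m+J_m]=[e_m,e_{2n+1-m}]$. The same proof applies to the simplex of the $2n-1$ cell lengths.

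(b) If $2n+1$ phases coexist, each of the $2n$ jump intervals contains one edge, and each bounded cell has one equilibrium point. By Theorem 2, all $g_k$ then equal $g$. Conversely, if all $g_k=g$, consecutive jump intervals share an end and hence a tangent. By symmetry this tangent is horizontal. Existence therefore follows from (a).

The minima of $W$ are then at $\pm x_k$, with $x_0=0$, $J_k<x_k<J_{k+1}$ for $k\ge1$, and $x_n=g/2$. Their common value is $-g/8$. Suppose that $\tilde J$ is a second solution. Let $k+1$ be the largest index at which the two differ, say $\tilde J_{k+1}>J_{k+1}$. At $x_k$, the first $k$ legs of $J$ contribute the least possible value $x_k/2$. By (\ref{pJ}), leg $k+1$ contributes strictly more for $\tilde J$ than for $J$. Hence $\tilde W(x_k)<W(x_k)=-g/8$, a contradiction.

For the limit, set $g=2$, so that all $J_k<1$. Along a subsequence, the empirical law of the $J_k$ converges to a measure $\mu$, and the sets $\{x_0,\dots,x_n\}$ converge to a closed set $Y\subset[0,1]$ containing $0$ and $1$. The limit $W=x^2/4-\int p_J\,d\mu(J)$ is at least $-1/4$, with equality on $Y$.

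Let $(y_1,y_2)$ be a gap of $Y$. It has no $\mu$-mass, because the $J_k$ and $x_k$ interlace. So $W''$ is nonincreasing on it, and $W'$ is concave. A quadratic minus a convex function is differentiable at its minima, so $W'$ vanishes at both ends. Thus $W'\ge0$ on the gap, and $W(y_1)=W(y_2)$ forces $W$ to be constant there. Hence $W=-1/4$ on all of $[-1,1]$.

It follows that the limiting density of states is uniform on $[-1,1]$. This density is the law of $J\cos q$, with $J$ distributed by $\mu$ and $q$ independent and uniform. The even moments of $\mu$, and hence $\mu$, are therefore determined. By Archimedes' theorem on the sphere, $\mu$ is the law of $\sqrt{1-U^2}$ with $U$ uniform on $[0,1]$. Its quantile function $\sqrt{1-(1-t)^2}$ is continuous and maps $[0,1]$ onto itself, so $J_k-\sqrt{1-(1-k/n)^2}\to0$ uniformly.

(c) Start from the couplings of (b), with $g$ fixed. Let $w_k(J,T)$ be the minimum of $W$ over a small fixed closed interval centred at $x_k$, and put $\Psi_T(J)=(w_k-w_n)_{0\le k<n}$. At $T=0$ the minima are nondegenerate, since $g\rho(x_k)<1$. By (\ref{pJ}), $\partial w_k/\partial J_m$ is negative for $m>k$ and zero for $m\le k$. So $\Psi_0$ has an invertible triangular Jacobian at its zero.

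Each component of the continuous map $\Psi_T$ is within $T\ln2$ of that of $\Psi_0$. By invariance of the Brouwer degree, $\Psi_T$ has a nearby zero for small $T$. Outside the chosen intervals and their reflections, $W$ stays strictly above its minimum. Hence $\nu(0)\ge2n+1$, and (\ref{bound}) gives equality. Rescaling all energies gives any $T>0$.
\end{proof}

To realize a given plane tree with $2n$ leaves, assign heights to its branch points, increasing towards the root. Then prescribe as the $i$th threshold the height at which leaves $i$ and $i+1$ join. With $v=0$ one obtains exactly the mirror-symmetric trees. Theorems 3 and 4 also show that (\ref{bound}) is attained at every temperature, both by $2n$ separate transitions and by a single point with $2n+1$ phases.

We now specialize to the double chain of \cite{double} at $T=0$. Write $a=J_1<b=J_2$, $r=a/b$, $g=4I$ and $I_k=g_k/4$, and let $G(\theta)=\sin\theta-\theta\cos\theta$. For $x\ge0$ define $\alpha=\arccos\min(x/a,1)$ and $\beta=\arccos\min(x/b,1)$. Then
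\begin{equation}\label{two}
p=\frac x2+\frac{aG(\alpha)+bG(\beta)}{2\pi},\qquad M^z=\frac12-\frac{\alpha+\beta}{2\pi}.
\end{equation}
By symmetry it is enough to consider $h\ge0$, and for $h>0$ all minimizers are positive. Two points $x_-<x_+$ have a common tangent exactly when
\begin{equation}\label{max}
x_+-x_-=4I(M^z_+-M^z_-),\qquad p(x_+)-p(x_-)=\tfrac12(M^z_++M^z_-)(x_+-x_-).
\end{equation}

Suppose first that $x_+$ is saturated, and let $\alpha,\beta$ be the angles of $x=x_-$. Then $M^z_+=\frac12$ and $p(x_+)=x_+/2$. Solving (\ref{max}) gives the \emph{saturation surface}, parametrized by $x$:
\begin{equation}\label{sat}
I=\pi\,\frac{aG(\alpha)+bG(\beta)}{(\alpha+\beta)^2},\qquad h=x-2I\Big(1-\frac{\alpha+\beta}\pi\Big).
\end{equation}
It describes the transition $1\to2$ when $x>a$, and $0\to2$ when $x<a$.

For the transition $0\to1$, write $x_-=a\cos\alpha=b\cos(\sigma+\delta)$ and $x_+=b\cos(\sigma-\delta)$. Then $x_+-x_-=2b\sin\sigma\sin\delta$, and
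\[
G(\sigma+\delta)-G(\sigma-\delta)=2G(\delta)\cos\sigma+2\sigma\sin\sigma\sin\delta .
\]
The second equation in (\ref{max}) becomes
\[
aG(\alpha)+2bG(\delta)\cos\sigma=\alpha b\sin\sigma\sin\delta .
\]
Substitute $aG(\alpha)=b\cos(\sigma+\delta)(\tan\alpha-\alpha)$ and divide by $b\cos\sigma\cos\delta$. The result is linear in $\tan\sigma$. This gives the \emph{inner surface}, parametrized by $(\alpha,\delta)$:
\begin{equation}\label{inner}
\begin{gathered}
\tan\sigma=\frac{\tan\alpha-\alpha+2(\tan\delta-\delta)}{\tan\alpha\,\tan\delta},\qquad r=\frac{\cos(\sigma+\delta)}{\cos\alpha},\\
I=\frac{\pi b\sin\sigma\sin\delta}{\alpha+2\delta},\qquad h=b\cos\sigma\cos\delta-2I+\frac{I(\alpha+2\sigma)}\pi .
\end{gathered}
\end{equation}

The physical solution is selected by a local test. On each cell the set $\{4I\rho<1\}$ is an interval, so it carries at most one branch of local minima. The free-energy difference between two such branches is strictly monotone in $h$, since their magnetizations differ. Thus, whenever a transition exists, it is the unique solution of (\ref{sat}) or (\ref{inner}) with $x_\pm$ in the proper cells and $4I\rho(x_\pm)<1$. It remains to decide which transitions exist.

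The function $(\pi-\beta)(\tan\beta-\beta)/\beta^2$ is the product of the increasing functions $\beta(\pi-\beta)$ and $(\tan\beta-\beta)/\beta^3$ on $(0,\pi/2)$. It goes from $0$ to $\infty$, so there is a unique $\beta_*$ in this interval with
\begin{equation}\label{star}
2(\pi-\beta_*)(\tan\beta_*-\beta_*)=\beta_*^2 .
\end{equation}
We put
\[
r_*=\frac{\pi^2\cos\beta_*}{2(\pi-\beta_*)}-1 .
\]
Approximately, $\beta_*=0.511$ and $r_*=0.636$, so that $1/r_*=1.57$.

\begin{theorem}[Double chain]
For $I<\min(I_0,I_1)$ there are four transitions, through the phases $-2,-1,0,1,2$. For $I\ge\max(I_0,I_1)$ there is a single transition, at $h=0$. There are three cases.
\begin{itemize}
\item[(a)] If $r>r_*$, then $I_1<I_0=(a+b)/\pi$. At $I_1$ there are two triple points, at opposite nonzero fields, where (\ref{inner}) meets (\ref{sat}). For $I_1<I<I_0$ the phases are $-2,0,2$. At $I_0$ there is a triple point at $h=0$.
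\item[(b)] If $r=r_*$, then $I_0=I_1=(a+b)/\pi$, and at this coupling five phases coexist at $h=0$.
\item[(c)] If $r<r_*$, then $I_0<I_1=(1+r_*)b/\pi$. The phases $-1,0,1$ coexist at $h=0$ on the line
\begin{equation}\label{triple}
I_0=\frac{\pi b\cos\beta}{2(\pi-\beta)},\qquad 1+r=\sin\beta+\frac{\pi-\beta}2\cos\beta,\qquad\beta_*<\beta<\frac\pi2 .
\end{equation}
For $I_0<I<I_1$ the phases are $-2,-1,1,2$. These four phases coexist on the line $h=0$, $I=I_1$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem 2 gives the sequences of phases, so only the thresholds have to be found. Fix $b$.

The equilibrium points of phase $0$ form a symmetric interval, so $4I_0=1/R(0)$. By (\ref{pJ}), $Q(0,y)$ decreases strictly with $a$ for each $y\ne0$. The supremum is attained at some $y\neq0$, as shown in the proof of Theorem 2. Hence $I_0$ increases strictly with $a$.

For $x\in(a,b)$, the first leg contributes $(p_a(y)-y/2)/(y-x)^2$ to $Q(x,y)$. This is nondecreasing in $a$, and the cell shrinks as $a$ grows. Hence $I_1$ is nonincreasing. By the proof of Theorem 4(a), $I_0-I_1$ is continuous, negative at $a=0$ and positive at $a=b$. It therefore changes sign exactly once.

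If $I_0\ge I_1$, then at $I=I_0$ the point $x=0$ coexists with the saturated states at $h=0$. The condition $W(0)=-g/8$ gives $I_0=(a+b)/\pi$. If the inequality is strict, phase $0$ still occupies an interval of fields at $I=I_1$, so the triple points there have $h\neq0$.

If $I_0\le I_1$, then at $I=I_1$ the phases $\pm1,\pm2$ coexist at $h=0$. For a point $x=b\cos\beta$ of phase $1$, the equation of state at $h=0$ reads $I=\pi b\cos\beta/2(\pi-\beta)$. Equating this with (\ref{sat}) at $\alpha=0$ gives (\ref{star}), so $I_1=(1+r_*)b/\pi$. Where $I_0=I_1$ both formulas hold, so the sign change is at $r=r_*$.

Finally, for $r\le r_*$ and $I=I_0$, the point $x=0$ coexists at $h=0$ with a point $x=b\cos\beta$ of phase $1$. There $x=gM^z$, and (\ref{two}) gives
\[
W(x)=-\frac b{2\pi}\Big(\sin\beta+\frac{\pi-\beta}2\cos\beta\Big).
\]
Equating this to $W(0)=-(a+b)/2\pi$ gives the equations in (\ref{triple}). The condition $4I\rho<1$ reads $(\pi-\beta)\tan\beta>1$. It defines an interval of $\beta$ ending at $\pi/2$, on which the expression for $1+r$ decreases strictly. That expression equals $1+r_*$ at $\beta_*$, by case (b), and $1$ at $\pi/2$. This gives the stated range.
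\end{proof}

The triple line reported in \cite{double} thus belongs to a diagram that changes type at $J_2/J_1=1/r_*$. At larger ratios there is a range of $I$ with exactly three transitions, which ends on a quadruple line at $I\approx0.521J_2$, independently of $J_1$. As $J_1\to J_2=J$ we get $I_1\to0$ and $2I_0\to4J/\pi$, which is the known single-chain threshold \cite{single,ribeiro} in the normalization used there.

Finally, the multiple transitions do not depend on exact solvability. Add to $H_0$ any periodic finite-range interaction that conserves $S^z$ and has norm at most $\lambda$ per spin, such as a rung exchange or a nearest-neighbour $S^zS^z$ term. Equation (\ref{f}) still holds, and $W$ and its convex envelope move by at most $\lambda$. For small $\lambda$, a given point of a jump interval stays above the envelope, and the slope of the envelope there changes little. Every first-order transition therefore persists, and distinct transitions stay distinct. We do not claim the upper bound (\ref{bound}) for these perturbed models, nor for the multiple-spin interactions of \cite{ribeiro}.

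\end{document}
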